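\documentclass[10pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\catt}{\textsf{CaTT}}
\newcommand{\obj}{\star}
\newcommand{\ps}{\vdash_{\mathrm{ps}}}
\newcommand{\up}{\mathbin{\uparrow}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\coh}{\mathsf{coh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inj}{\mathrm{inj}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Sq}{Sq}
\renewcommand{\paragraph}[1]{\par\vspace{5pt}\noindent\emph{#1.}}

\begin{document}

\title{\textbf{Naturality in Weak $\omega$-Categories\\ by a Single Sweep}}
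\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Benjamin, Markakis, Offord, Sarti and Vicary proved that terms of the type theory \catt{} have naturality witnesses with respect to every up-closed set of variables of depth at most one. We give a short proof of their theorem. We write pasting contexts as words, and obtain the witness for any operation from one formula, which crosses the naturality squares of its arguments one at a time. The intermediate terms are joined by coherences, whose existence needs only a comparison of supports. The rest of the theorem is one induction on derivations.

\medskip
\noindent\emph{Keywords:} dependent type theory, higher categories, naturality, pasting diagrams
\end{abstract}

\section{Introduction}

\paragraph{Overview}
The operations of a weak $\omega$-category should be natural in their arguments, with higher cells as witnesses. In the type theory \catt{} of Finster and Mimram~\cite{FM}, a context generates a free $\omega$-category and terms are its cells, so this becomes a question about syntax. Take a context $\Gamma$ and a set $X$ of its variables which contains every variable whose type mentions an element of $X$. Replace each $x\in X$ by two copies $x^-,x^+$ and a cell $\vec x$ mediating between them. In the resulting context $\Gamma\up X$, every term $t$ has two copies $t^-,t^+$, and we would like a term $t\up X$ that mediates between them in the same way.

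Benjamin~\cite[Section~3.4]{Ben} constructed this term in depth $0$, where the variables of $X$ in $t$ have the same dimension as $t$. Benjamin, Markakis, Offord, Sarti and Vicary~\cite[Theorem~3.1]{BMOSV} extended it to depth $1$, where they may also lie one dimension lower, and used it to compose cylinders and cones. The difficult case is that of a single operation over a pasting context $\Delta$, because $\Delta\up X$ need not be a pasting context. Their proof treats in turn the case where it is one, then linear composites, reduced composites and general composites. It uses suspension, the reduction of a pasting context, and interchangers built from pullbacks of contexts, and its verification occupies more than twenty lemmas.

Here we replace these four cases by one construction. The context $\Delta\up X$ consists of ladders of squares. A path through each ladder selects a pasting context inside $\Delta\up X$, and we sweep from one extreme choice of paths to the other, one square at a time. Each square is whiskered by the operation under consideration. The target of one whiskered square and the source of the next use exactly the variables of the same pasting context, so a single coherence joins them. We never need to know how either term is bracketed, which is why the cases disappear.

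We prove the theorem with the same hypotheses, contexts and types as in~\cite{BMOSV}, and we use none of the lemmas of that article. We keep its recursive clauses, except for the choice of witness for an operation in depth $1$, where our term is in general a different inhabitant of the same type. We have not implemented the new clause.

The sweep has two precursors. For linear composites, \cite[Appendix~A]{BMOSV} alternates associators and whiskerings from right to left, and our formula extends this pattern to all operations. Earlier, Lanari~\cite{Lan} decomposed the cylinder on a globular sum as a zig-zag of globular sums, and composed a corresponding stack of cylinders to obtain a non-functorial interpretation of operations. Our description of pasting contexts by words is the linear order of Street~\cite{Str} and of Finster and Mimram~\cite{FM}; compare also the Dyck words of~\cite{FRRV}.

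\paragraph{Examples}
We illustrate the sweep in low dimensions, writing $*_k$ for composition along a $k$-dimensional boundary.

\begin{example}[Composition]
Let $t=f*_0g$ with $f:x\to y$ and $g:y\to z$, and let $X$ contain all five variables. Then $\Delta\up X$ is one ladder:
\[
\begin{tikzcd}[column sep=large]
x^- \ar[r,"f^-"] \ar[d,"\vec x"'] &
y^- \ar[r,"g^-"] \ar[d,"\vec y"] \ar[dl,Rightarrow,"\vec f"'] &
z^- \ar[d,"\vec z"] \ar[dl,Rightarrow,"\vec g"'] \\
x^+ \ar[r,"f^+"'] & y^+ \ar[r,"g^+"'] & z^+
\end{tikzcd}
\]
The sweep visits the paths $(f^-,g^-,\vec z\,)$, $(f^-,\vec y,g^+)$ and $(\vec x,f^+,g^+)$. It produces three associators, one over each path, separated by the whiskerings $f^-*_0\vec g$ and $\vec f*_0g^+$. This is the composite displayed in~\cite[Example~1.2]{BMOSV}.
\end{example}

\begin{example}[Whiskering]
Let $t=a*_0h$ with $a:f\to g$ a $2$-cell and $h$ a $1$-cell, and let $X=\{f,a,g,h\}$. There are two ladders. One is the square $\vec a$, and the other is the single rung $\vec h$. The sweep gives three steps, of which the first and last are coherences:
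\begin{align*}
(a^-*_0h^-)*_1(\vec g*_0\vec h)
&\longrightarrow (a^-*_1\vec g\,)*_0\vec h\\
&\longrightarrow (\vec f*_1a^+)*_0\vec h
\longrightarrow (\vec f*_0\vec h)*_1(a^+*_0h^+)
\end{align*}
\end{example}

\begin{example}[The Associator]
Let $t$ be the associator of $f,g,h$, and let $X=\{f\}$. There is no square to cross, so the sweep consists of one coherence, which fills the usual naturality square of the associator.
\end{example}

\paragraph{Outline}
Sec.~\ref{sec:catt} recalls \catt{} and sets up the notation of words. Sec.~\ref{sec:nat} states the theorem, gives the construction and proves it correct.

\section{Globular Higher Categories}\label{sec:catt}

\subsection{Recalling the Type Theory}

A type of \catt{} is $\obj$ or an arrow $u\to_Bv$, whose subscript we often omit. A term is a variable or has the form $\coh_{\Delta,A}[\gamma]$. Contexts are lists of declarations $x:A$, and substitutions are lists of assignments $x\mapsto t$. The variables of $\Delta$ are bound in $\coh_{\Delta,A}$, and we identify terms up to renaming them. Substitution and free variables are determined by
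\[
\coh_{\Delta,A}[\gamma][\delta]=\coh_{\Delta,A}[\gamma\circ\delta],
\qquad
\Var(\coh_{\Delta,A}[\gamma])=\Var(\gamma),
\]
where $x[\gamma\circ\delta]=x[\gamma][\delta]$. We put $\dim\obj=-1$ and $\dim(u\to_Bv)=\dim B+1$. A term $t:A$ has dimension $\dim A+1$ and \emph{support} $\supp t=\Var(t)\cup\Var(A)$. If $A=(u\to v)$, we write $\partial^-t=u$ and $\partial^+t=v$. The dimension of a context is the largest dimension of its variables. The rules are as follows, with new variables taken fresh.
\begin{gather*}
\frac{}{\varnothing\vdash}
\qquad
\frac{\Gamma\vdash\quad\Gamma\vdash A}{\Gamma,x:A\vdash}
\qquad
\frac{\Gamma\vdash}{\Gamma\vdash\obj}
\qquad
\frac{\Gamma\vdash u:B\quad\Gamma\vdash v:B}{\Gamma\vdash u\to_Bv}
\\[5pt]
\frac{\Gamma\vdash}{\Gamma\vdash\langle\rangle:\varnothing}
\qquad
\frac{\Gamma\vdash\gamma:\Delta\quad\Delta,y:C\vdash\quad\Gamma\vdash s:C[\gamma]}
{\Gamma\vdash\langle\gamma,y\mapsto s\rangle:(\Delta,y:C)}
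\\[5pt]
\frac{\Gamma\vdash\quad(x:A)\in\Gamma}{\Gamma\vdash x:A}
\qquad
\frac{\Delta\ps\quad\Delta\vdash u:B\quad\Delta\vdash v:B\quad\Gamma\vdash\gamma:\Delta}
{\Gamma\vdash\coh_{\Delta,u\to v}[\gamma]:(u\to_Bv)[\gamma]}
\end{gather*}
The judgement $\Delta\ps$ singles out the \emph{pasting contexts}:
\begin{gather*}
\frac{}{(x:\obj)\ps x:\obj}
\qquad
\frac{\Delta\ps x:A}{\Delta,y:A,f:x\to_Ay\ps f:x\to_Ay}
\\[5pt]
\frac{\Delta\ps f:x\to_Ay}{\Delta\ps y:A}
\qquad
\frac{\Delta\ps x:\obj}{\Delta\ps}
\end{gather*}
The rule for $\coh$ requires the type $u\to v$ to be \emph{full}. With $n=\dim u+1$, and with the boundaries $\partial^\pm_k\Delta$ recalled below, this means that
\[
\dim\Delta\le n,\qquad
\supp u=\Var(\partial^-_{n-1}\Delta),\qquad
\supp v=\Var(\partial^+_{n-1}\Delta).
\]
The presentation in~\cite{BMOSV} has two alternative side conditions, for composites and for coherences. They are known to be equivalent to the cases $\dim\Delta=n$ and $\dim\Delta<n$ of this one~\cite[Section~2.2]{BMS}.

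We use the following standard properties of the syntax freely. Each is a routine induction on derivations.
\begin{itemize}
\item Types of terms are unique, and substitution preserves typing. A judgement $\Gamma\vdash t:A$ holds in every valid context that gives the variables of $\supp t$ the same types as $\Gamma$ does.
\item We have $\Var(t[\gamma])=\bigcup_{x\in\Var t}\Var(x[\gamma])$, and likewise with $\supp$ in place of $\Var$. The support of $\coh_{\Delta,A}[\gamma]$ is $\Var(\gamma)$, and is the union of the supports of the terms of $\gamma$.
\item Every variable in $\supp t$ has dimension at most $\dim t$.
\end{itemize}

\subsection{Pasting Contexts as Words}

\begin{definition}
A \emph{diagram} in a context $\Theta$ is a word $W=w_0\cdots w_l$ of terms of $\Theta$, beginning and ending in dimension $0$, such that for each $i<l$ either $w_i=\partial^-w_{i+1}$ or $w_{i+1}=\partial^+w_i$. Its \emph{shape} is the sequence of dimensions of its letters, and $\dim W$ is the largest of them. Its support is the union of the supports of its letters.
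\end{definition}

A derivation of $\Delta\ps$ passes through a sequence of judgements $\Delta'\ps x:A$. Listing the variables $x$ in this order gives a diagram in $\Delta$ which contains each variable exactly once. We identify $\Delta$ with this word. For instance, a $2$-cell $a:f\to g$ between $x$ and $y$, followed by a $1$-cell $h:y\to z$, is the word $x\,f\,a\,g\,y\,h\,z$.

\begin{lemma}\label{lem:word}
For each diagram $W$ in $\Theta$ there is a pasting context $\Phi$ of the same shape, unique up to renaming. Matching up the letters defines a substitution $\Theta\vdash W:\Phi$.
\end{lemma}

\begin{proof}
The shape dictates the derivation of $\Phi\ps$: the second rule is used at each rise and the third at each fall. In any diagram, adjacent letters of dimension at least $d>0$ have the same $(d-1)$-dimensional source and target. So the source of a letter of dimension $d$ is the nearest letter of dimension $d-1$ on its left, and its target is the nearest such letter on its right. This holds in both $\Phi$ and $W$. Hence the matching commutes with $\partial^\pm$, and so respects types.
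\end{proof}

In particular, a diagram of distinct variables of $\Theta$ is itself a pasting context. It gives these variables the same types as $\Theta$ does, and its support is its set of letters.

A \emph{$k$-block} of $W$ is a maximal segment of letters of dimension at least $k$. It begins and ends in dimension $k$, and its $k$-dimensional letters all have the same type. Replacing every $k$-block by its first letter therefore gives a diagram $\partial_k^-W$, and replacing it by its last letter gives a diagram $\partial^+_kW$ of the same shape. For pasting contexts these are the usual boundaries. Both are equal to $W$ when $k\ge\dim W$.

\subsection{Constructions on Diagrams}\label{sec:constr}

Given terms $p_1,\dots,p_r$ of dimension $m+1$ with $\partial^+p_i=\partial^-p_{i+1}$, we write $p_1*_m\cdots*_mp_r$ for their unbiased composite. For $r=1$ it is $p_1$. For $r>1$ it is $\coh_{\Psi,x_0\to x_r}$ applied to the $p_i$ and their boundaries, where $\Psi$ is the pasting context generated by a string $x_0\to\cdots\to x_r$ of $(m+1)$-cells. It commutes with substitution, and its support is $\bigcup_i\supp p_i$.

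We need two further constructions. The first is a direct use of the rule for $\coh$.

\begin{lemma}\label{lem:coh}
Let $\Phi$ be a diagram of distinct variables of $\Theta$. If $p$ and $q$ are terms of $\Theta$ of the same type with $\supp p=\supp q=\Var\Phi$, then
\[\Theta\vdash\coh_{\Phi,p\to q}[\Phi]:p\to q.\]
\end{lemma}

\begin{proof}
The terms $p$ and $q$ are valid in the pasting context $\Phi$. We have $\dim\Phi\le\dim p$, so $\partial^\pm_{\dim p}\Phi=\Phi$ and the type $p\to q$ is full.
\end{proof}

The second construction lets an operation act on any diagram with the right boundary. Fix a pasting context $\Delta$ and a full type $u\to_Bv$, and let $n=\dim u+1$. We say that a diagram $W$ \emph{fits} if $\partial^\pm_{n-1}W$ has the shape of $\partial^\pm_{n-1}\Delta$. By fullness, $u$ is a term of $\partial^-_{n-1}\Delta$ and $v$ is a term of $\partial^+_{n-1}\Delta$, so we may then form $u[\partial^-_{n-1}W]$ and $v[\partial^+_{n-1}W]$. With $\Phi$ the pasting context of the same shape as $W$, we define
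\[
\val W=
\begin{cases}
\coh_{\Phi,\;u[\partial^-_{n-1}\Phi]\to v[\partial^+_{n-1}\Phi]}[W]&\text{if }\dim W\le n,\\[3pt]
\coh_{\Phi,\;\val{\partial^-_n\Phi}\to\val{\partial^+_n\Phi}}[W]&\text{if }\dim W=n+1.
\end{cases}
\]

\begin{lemma}\label{lem:val}
Let $W$ be a diagram in $\Theta$ that fits, with $\dim W\le n+1$. Then $\val W$ is a term of $\Theta$ with support $\supp W$, and
\begin{align*}
\val W&:u[\partial^-_{n-1}W]\to v[\partial^+_{n-1}W]&&\text{if }\dim W\le n,\\
\val W&:\val{\partial^-_nW}\to\val{\partial^+_nW}&&\text{if }\dim W=n+1.
\end{align*}
\end{lemma}

\begin{proof}
It suffices to check that the type in each subscript is valid and full in $\Phi$, and then to substitute $W$. The variables of $B$ have dimension less than $n-1$, and the two words $\partial^\pm_{n-1}\Phi$ agree in those dimensions. So $u[\partial^-_{n-1}\Phi]$ and $v[\partial^+_{n-1}\Phi]$ have the same type. Their supports are $\Var(\partial^-_{n-1}\Phi)$ and $\Var(\partial^+_{n-1}\Phi)$, which proves the first case. In the second case, both words $\partial^\pm_n\Phi$ have the same $(n-1)$-boundaries as $\Phi$. By the first case, the terms $\val{\partial^\pm_n\Phi}$ have the same type and have supports $\Var(\partial^\pm_n\Phi)$.
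\end{proof}

\section{Naturality}\label{sec:nat}

\subsection{Overview}

We use the definitions of~\cite{BMOSV}. An expression \emph{meets} a set $X\subseteq\Var\Gamma$ if one of its free variables lies in $X$. The set $X$ is \emph{up-closed} if it contains every variable of $\Gamma$ whose type meets $X$. For a term $t$, a type $A$ and a substitution $\Gamma\vdash\gamma:\Delta$, and with $\max\emptyset=-1$, we put
\begin{align*}
\depth_Xt&=\max\{\dim t-\dim x : x\in X\cap\supp t\},\\
\depth_XA&=\max\{\dim A-\dim x : x\in X\cap\Var A\},\\
\depth_X\gamma&=\max\{\depth_Xy[\gamma] : y\in\Var\Delta\},\\
\gamma^{-1}X&=\{y\in\Var\Delta : y[\gamma]\text{ meets }X\}.
\end{align*}
We also put $\depth_X\Gamma=\depth_X\id_\Gamma$, and we call $X$ \emph{admissible} for $\Gamma$ if it is up-closed and $\depth_X\Gamma\le1$. The construction must provide the following data. In (1)--(5), the set $X$ is admissible for a valid context $\Gamma$.

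\paragraph{{\normalfont(1)} Contexts}
Valid contexts $\Gamma\pm X$ and $\Gamma\up X$, and substitutions $\inj^\pm$ with
\[\Gamma\pm X\vdash\inj^\pm:\Gamma,\qquad\Gamma\up X\vdash\inj^\pm:\Gamma.\]

\paragraph{{\normalfont(2)} Types of Fresh Variables}
For $\Gamma\vdash A$ with $\depth_XA\le0$, and for $x\notin\Var\Gamma$, a type
\[(\Gamma,x:A)\pm(X\cup\{x\})\vdash A\up^xX.\]

\paragraph{{\normalfont(3)} Types of Terms}
For $\Gamma\vdash t:A$ with $0\le\depth_Xt\le1$, a type
\[\Gamma\up X\vdash A\up^tX.\]

\paragraph{{\normalfont(4)} Terms}
Under the same hypothesis, a term
\[\Gamma\up X\vdash t\up X:A\up^tX.\]

\paragraph{{\normalfont(5)} Substitutions}
For $\Gamma\vdash\gamma:\Delta$ with $\depth_X\gamma\le1$, a substitution
\[\Gamma\up X\vdash\gamma\up X:\Delta\up\gamma^{-1}X.\]

\paragraph{{\normalfont(6)} Term Constructors}
For a pasting context $\Delta$, a full type $A$, and an up-closed set $Y\subseteq\Var\Delta$ such that $t=\coh_{\Delta,A}[\id]$ has $0\le\depth_Yt\le1$, a term
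\[\Delta\up Y\vdash\coh_{\Delta,A}\up Y:A\up^tY.\]

In~\cite{BMOSV} the depths are bounded by parameters $d,k\le1$. We have stated the case $d=k=1$, which contains the others.

\begin{theorem}\label{thm:main}
The recursion of Sec.~\ref{sec:construction} is well-founded, and all the judgements in \textup{(1)--(6)} are derivable for the objects it defines.
\end{theorem}

\subsection{Construction of Naturality}\label{sec:construction}

For each $x\in X$ choose fresh variables $x^-$, $x^+$ and $\vec x$, and let $\hat x$ be the word $x^-\,\vec x\,x^+$. For $x\notin X$ put $x^-=x^+=\hat x=x$. Let $\inj^\pm$ be the renaming $x\mapsto x^\pm$, and write $e^\pm$ for its effect on an expression or word $e$. In the presence of a substitution $\Gamma\vdash\gamma:\Delta$, this notation refers to $X$ over $\Gamma$ and to $\gamma^{-1}X$ over $\Delta$.

\paragraph{{\normalfont(1)} Contexts}
We put $\varnothing\up\emptyset=\varnothing$ and, with $X'=X\setminus\{x\}$,
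\[
(\Gamma,x:A)\up X=
\begin{cases}
(\Gamma\up X',\ x:A)&\text{if }x\notin X,\\
(\Gamma\up X',\ x^-:A^-,\ x^+:A^+,\ \vec x:A\up^xX')&\text{if }x\in X.
\end{cases}
\]
In the second case, $(\Gamma,x:A)\pm X$ is obtained by deleting the last declaration. In all other cases the operations $\pm$ and $\uparrow$ agree.

\paragraph{{\normalfont(2), (3)} Types}
For a type of depth at most $0$ and terms $p,q$ we define
\begin{align*}
\Sq_X(\obj;p,q)&=\bigl(p\to q\bigr),\\
\Sq_X(u\to_Bv;p,q)&=\bigl(p*_m(v\up X)\to(u\up X)*_mq\bigr),
\end{align*}
where $m=\dim u$ and the last arrow is over $u^-\to_Bv^+$. The factor $v\up X$ is omitted if $v$ does not meet $X$, and likewise for $u$. Thus $\Sq_X(A;p,q)=(p\to_Aq)$ whenever $A$ does not meet $X$. Writing $x^\pm$ for the two new copies of the fresh variable $x$, we put
\[A\up^xX=\Sq_X(A;x^-,x^+),\qquad A\up^tX=\Sq_X(A;t^-,t^+).\]

\paragraph{{\normalfont(4)} Terms}
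We put $x\up X=\vec x$ and
\[\coh_{\Delta,A}[\gamma]\up X=(\coh_{\Delta,A}\up\gamma^{-1}X)[\gamma\up X].\]

\paragraph{{\normalfont(5)} Substitutions}
The substitution $\gamma\up X$ sends $y^\pm$ to $y[\gamma]^\pm$ for every variable $y$ of $\Delta$, and sends $\vec y$ to $y[\gamma]\up X$ for $y\in\gamma^{-1}X$. For $y\notin\gamma^{-1}X$ the first assignment reads $y\mapsto y[\gamma]$.

\paragraph{{\normalfont(6)} Term Constructors}
Write $A=(u\to_Bv)$, $t=\coh_{\Delta,A}[\id]$ and $n=\dim t$. If $\depth_Yt=0$, we put
\[\coh_{\Delta,A}\up Y=\coh_{\Delta\up Y,\;t^-\to t^+}[\id].\]

All the clauses so far are those of~\cite{BMOSV}. Clauses (1)--(3) apply $\uparrow$ only to terms of depth $0$, so the contexts and types of Theorem~\ref{thm:main} coincide with the ones defined there. The remaining clause is new.

Suppose that $\depth_Yt=1$. Since $\supp t=\Var\Delta$, every variable of $Y$ has dimension $n-1$ or $n$, and so lies in an $(n-1)$-block of $\Delta$. We call these blocks \emph{columns}. As $\dim\Delta\le n$, a column has the form
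\[x_0\,f_1\,x_1\cdots f_k\,x_k\qquad(k\ge0),\]
with $f_i:x_{i-1}\to x_i$ of dimension $n$. A \emph{cut} selects one letter $x_i$ in each column. The \emph{word of the cut} is obtained from $\Delta$ by replacing each column by
\begin{equation}\label{eq:cut}
x_0^-\,f_1^-\cdots x_{i-1}^-\,f_i^-\;\hat x_i\;f_{i+1}^+\,x_{i+1}^+\cdots f_k^+\,x_k^+ .
\end{equation}

Start from the cut that selects the last letter of every column. Repeatedly move the selection one step to the left, in the rightmost column where this is possible, until the first letter of every column is selected. A step across $f:x\to x'$ changes one segment of the word of the cut:
\begin{equation}\label{eq:step}
x^-\,f^-\,\hat x'\qquad\text{becomes}\qquad\hat x\,f^+\,x'^+ .
\end{equation}
If $f\notin Y$, then $x,x'\notin Y$ by up-closure and the word is unchanged. Discarding these steps leaves a sequence of words $\Phi_0,\dots,\Phi_r$, where $r\ge0$ is the number of $n$-dimensional variables in $Y$.

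Let $f:x\to x'$ be the variable crossed between $\Phi_{j-1}$ and $\Phi_j$, and let $\vec f:a\to b$ be the declaration in $\Delta\up Y$. We define $W_j$ by replacing the segment~\eqref{eq:step} by
\begin{equation}\label{eq:square}
x^-\,a\,\vec f\,b\,x'^+ .
\end{equation}
Define $p_0$ and $q_r$ by $A\up^tY=(p_0\to q_r)$. Using the operation $\val{-}$ attached to $\Delta$ and $A$ in Sec.~\ref{sec:constr}, put
\[q_{j-1}=\val{\partial_n^-W_j},\qquad p_j=\val{\partial^+_nW_j}\qquad(1\le j\le r).\]
Finally, with $\kappa_j=\coh_{\Phi_j,\;p_j\to q_j}[\Phi_j]$ for $0\le j\le r$, we define
\begin{equation}\label{eq:sweep}
\coh_{\Delta,A}\up Y=\kappa_0*_n\val{W_1}*_n\kappa_1*_n\cdots*_n\val{W_r}*_n\kappa_r .
\end{equation}
These formulas use only the words and the dimensions of their letters, so they define a raw term before any typing has been checked.

\subsection{Correctness of Naturality}

We begin with the bookkeeping of depths, which shows that the recursion makes sense.

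\begin{lemma}\label{lem:depth}
Let $X$ be up-closed in $\Gamma$.
\begin{enumerate}
\item[(i)] A term $t:A$ meets $X$ if and only if $\depth_Xt\ge0$. If $\depth_Xt\le1$, then $\depth_XA\le0$.
\item[(ii)] If $u\to_Bv$ has depth at most $0$, then so do $u$ and $v$, and $B$ does not meet $X$.
\item[(iii)] We have $\depth_X\gamma\le\depth_X\coh_{\Delta,A}[\gamma]$.
\item[(iv)] For $\Gamma\vdash\gamma:\Delta$, the set $Y=\gamma^{-1}X$ is up-closed. A term $s$ of $\Delta$ meets $Y$ if and only if $s[\gamma]$ meets $X$, and $\depth_Ys\le\depth_Xs[\gamma]$. In particular $\depth_Y\Delta\le\depth_X\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
A term meets $X$ as soon as its support does. For a variable this is up-closure, and any other term has $\supp t=\Var t$. Since $\dim A=\dim t-1$, this gives (i). Part (ii) holds because $\dim(u\to_Bv)=\dim u=\dim v$, while the variables of $B$ have smaller dimension. For (iii), the terms of $\gamma$ have dimension and support bounded by those of $\coh_{\Delta,A}[\gamma]$.

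For (iv), the formula for $\Var(s[\gamma])$ gives the equivalence, for terms and hence for types. If the type of a variable $y$ meets $Y$, then the type of $y[\gamma]$ meets $X$, so $y\in Y$ by (i). Finally, if $y\in Y\cap\supp s$, then $y[\gamma]$ contains some $x\in X$, and we have $x\in\supp s[\gamma]$ and $\dim x\le\dim y$.
\end{proof}

\begin{lemma}\label{lem:wf}
The recursion is well-founded. Its value on a term, type or substitution does not depend on the ambient context, or on the elements of $X$ which do not occur in the input.
\end{lemma}

\begin{proof}
Count the subscripts $\Delta$ and $A$ as subexpressions of $\coh_{\Delta,A}[\gamma]$. The only recursive calls in (6) are $\Delta\up Y$, $u\up Y$ and $v\up Y$, so every clause calls the construction only on proper subexpressions. By Lemma~\ref{lem:depth}, each call satisfies its depth hypothesis. The second claim follows along the same recursion.
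\end{proof}

The next two lemmas describe the terms of depth $0$, which are the ones that occur in types. For a set $S$ of variables, let $\widehat S$ be the set of letters of the words $\hat x$ with $x\in S$.

\begin{lemma}\label{lem:supp}
If $\depth_Xs=0$ and $\Gamma\up X\vdash s\up X:s^-\to s^+$, then $\supp(s\up X)=\widehat{\supp s}$.
\end{lemma}

\begin{proof}
The type contributes $\supp s^-\cup\supp s^+$, and $X\cap\supp s=X\cap\Var s$. So it suffices to show, for every $s$ of depth $0$, that $\Var(s\up X)$ is contained in $\widehat{\Var s}$ and contains $\vec x$ for all $x\in X\cap\Var s$. This is clear for a variable. If $s=\coh_{\Delta,A}[\gamma]$, then the depth-$0$ case of (6) applies by Lemma~\ref{lem:depth}, so $\Var(s\up X)=\Var(\gamma\up X)$. This is the union of the sets $\Var(y[\gamma]^\pm)$ for $y\in\Var\Delta$ and the sets $\Var(y[\gamma]\up X)$ for $y\in\gamma^{-1}X$. The latter terms $y[\gamma]$ have depth $0$, and we conclude by induction.
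\end{proof}

\begin{lemma}\label{lem:subst}
Let $\Gamma\vdash\gamma:\Delta$ with $X$ up-closed and $\depth_X\gamma\le1$, and let $Y=\gamma^{-1}X$.
\begin{enumerate}
\item[(i)] For a term or type $e$ of $\Delta$, we have $e^\pm[\gamma\up X]=e[\gamma]^\pm$.
\item[(ii)] For a term $s$ of $\Delta$ with $\depth_Xs[\gamma]=0$, we have $(s\up Y)[\gamma\up X]=s[\gamma]\up X$.
\item[(iii)] For a type $A$ of $\Delta$ with $\depth_XA[\gamma]\le0$, and any $\sigma$ extending $\gamma\up X$ to further variables,
\[\Sq_Y(A;p,q)[\sigma]=\Sq_X(A[\gamma];p[\sigma],q[\sigma]).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds on variables by definition, and hence in general. We prove (ii) by induction on $s$. For a variable it is again the definition. If $s=\coh_{\Psi,C}[\delta]$, let $Z=\delta^{-1}Y$, which equals $(\delta\circ\gamma)^{-1}X$ by Lemma~\ref{lem:depth}(iv). The two sides are obtained from the same term $\coh_{\Psi,C}\up Z$, given by the depth-$0$ case of (6), by applying $(\delta\up Y)\circ(\gamma\up X)$ and $(\delta\circ\gamma)\up X$ respectively. These substitutions agree on the variables $z^\pm$ by (i), and on the variables $\vec z$ by the inductive hypothesis for $z[\delta]$. Part (iii) follows from (i) and (ii), since by Lemma~\ref{lem:depth}(iv) the same factors are omitted on both sides.
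\end{proof}

We can now check the sweep.

\begin{proposition}\label{prop:sweep}
Let $\Delta$, $A=(u\to_Bv)$, $t$ and $Y$ be as in \textup{(6)}. Suppose that \textup{(1)} holds for $\Delta$ and $Y$, and that \textup{(4)} holds for whichever of $u$ and $v$ meet $Y$. Then the judgement of \textup{(6)} is derivable.
\end{proposition}

\begin{proof}
Let $n=\dim t$, and suppose first that $\depth_Yt=0$. Then $Y$ consists of variables of the top dimension $n$, and $A\up^tY=(t^-\to_At^+)$. The context $\Delta\up Y$ is the pasting context whose word is obtained from $\Delta$ by replacing each $f$ by $\hat f$. It has dimension $n+1$, and its $n$-boundaries are $\Delta^-$ and $\Delta^+$. These are the supports of $t^-$ and $t^+$, so the type is full, as required.

Now suppose that $\depth_Yt=1$. In $\Delta\up Y$, a variable $x\in Y$ of dimension $n-1$ gives $\vec x:x^-\to x^+$, with $x^\pm$ of the same type as $x$. A variable $f:x\to x'$ of dimension $n$ gives $f^\pm:x^\pm\to x'^\pm$. If $f\in Y$, it also gives $\vec f:a\to b$, where
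\[a=f^-*_{n-1}\vec x',\qquad b=\vec x*_{n-1}f^+\]
both have type $x^-\to x'^+$, and where $\vec x$ or $\vec x'$ is omitted if $x$ or $x'$ is not in $Y$. Reading~\eqref{eq:cut} and~\eqref{eq:square} letter by letter, we see that each $\Phi_j$ is a diagram of distinct variables of $\Delta\up Y$, and that each $W_j$ is a diagram of dimension $n+1$. We claim that for $0\le j\le r$,
\begin{equation}\label{eq:claim}
p_j,\,q_j:u^-\to_Bv^+
\qquad\text{and}\qquad
\supp p_j=\supp q_j=\Var\Phi_j .
\end{equation}

\paragraph{-- The inner terms}
Each $(n-1)$-block of $W_j$ runs from $x_0^-$ to $x_k^+$, where $x_0$ and $x_k$ are the ends of the corresponding column. Hence
\[\partial^-_{n-1}W_j=(\partial^-_{n-1}\Delta)^-,\qquad\partial^+_{n-1}W_j=(\partial^+_{n-1}\Delta)^+,\]
and the diagrams $\partial^\pm_nW_j$ have these same $(n-1)$-boundaries. So all three diagrams fit. By Lemma~\ref{lem:val}, the terms $q_{j-1}$ and $p_j$ have type $u^-\to v^+$, and $\val{W_j}:q_{j-1}\to p_j$.

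The word $\partial^-_nW_j$ differs from $\Phi_{j-1}$ only in having $x^-\,a\,x'^+$ in place of $x^-\,f^-\,\hat x'$. These two segments have the same support, because $a$ is the composite of the $n$-dimensional letters of the second. So $\supp q_{j-1}=\Var\Phi_{j-1}$. In the same way, $\partial^+_nW_j$ has $x^-\,b\,x'^+$ where $\Phi_j$ has $\hat x\,f^+\,x'^+$, so $\supp p_j=\Var\Phi_j$.

\paragraph{-- The two ends}
The letters of $\Phi_0$ are those of $\Delta^-$, together with $\vec x$ and $x^+$ for each $x\in Y$ that ends a column. By fullness, these $x$ are exactly the elements of $Y\cap\supp v$. If there are none, then $v^-=v^+$ and $p_0=t^-$, which has the claimed type and support. Otherwise $v$ has depth $0$, and by hypothesis $v\up Y:v^-\to v^+$. Then $p_0=t^-*_{n-1}(v\up Y)$ has type $u^-\to v^+$, and Lemma~\ref{lem:supp} gives
\[\supp p_0=\Var(\Delta^-)\cup\widehat{\supp v}=\Var\Phi_0 .\]
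The argument for $q_r$ is symmetric, with $u$, $t^+$ and the first letters of the columns.

\vspace{5pt}\noindent
This proves~\eqref{eq:claim}, so Lemma~\ref{lem:coh} gives $\kappa_j:p_j\to q_j$. The factors of~\eqref{eq:sweep} are therefore composable, and their composite has type $p_0\to q_r$, which is $A\up^tY$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Well-foundedness is Lemma~\ref{lem:wf}. We argue by induction on derivations, for all admissible $X$ at once. From a derivation of $\Gamma\vdash$ we prove (1), from $\Gamma\vdash t:A$ we prove (4), and from $\Gamma\vdash\gamma:\Delta$ we prove (5). From $\Gamma\vdash A$ we prove:
\begin{itemize}
\item[$(*)$] If $\depth_XA\le0$, and $p:A^-$ and $q:A^+$ are terms of a valid context extending $\Gamma\up X$, then $\Sq_X(A;p,q)$ is a valid type in that context.
\end{itemize}
A derivation of a type, term or substitution in $\Gamma$ contains a derivation of $\Gamma\vdash$. In those cases we may therefore assume (1), and in particular that $e\mapsto e^\pm$ preserves typing.

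\paragraph{Contexts}
The empty context is immediate. For $(\Gamma,x:A)$, the set $X'=X\setminus\{x\}$ is admissible for $\Gamma$, so by induction the types $A^\pm$ are valid in $\Gamma\up X'$. If $x\notin X$, then $A^\pm=A$ by up-closure. In either case $x^\pm$ is declared with type $A^\pm$, so $(\Gamma,x:A)\pm X$ and $\inj^\pm$ are valid. If $x\in X$, then $\depth_{X'}A\le0$, and $(*)$ for $A$ shows that the type of $\vec x$ is valid.

\paragraph{Types}
The case $A=\obj$ is immediate. If $A=(u\to_Bv)$, then $B$ does not meet $X$. Either $v$ meets $X$, and $v\up X:v^-\to_Bv^+$ by induction, or else $v^-=v^+$. The same holds for $u$. So the source and target of $\Sq_X(A;p,q)$ both have type $u^-\to_Bv^+$.

\paragraph{Variables}
A variable $x:A$ of depth at least $0$ lies in $X$. By Lemma~\ref{lem:wf}, the type declared for $\vec x$ in $\Gamma\up X$ is $\Sq_X(A;x^-,x^+)$, as (4) requires.

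\paragraph{Substitutions}
The empty substitution is immediate. Consider $\gamma'=\langle\gamma,y\mapsto s\rangle$ with codomain $(\Delta,y:C)$. The set $Y'=\gamma'^{-1}X$ is admissible for this context by Lemma~\ref{lem:depth}(iv). By induction on the premises, the context $(\Delta,y:C)\up Y'$ is valid and (5) holds for $\gamma$. By Lemma~\ref{lem:subst}(i), the term $s^\pm$ has type $C[\gamma]^\pm=C^\pm[\gamma\up X]$. If $y\notin Y'$, this is all we need. Otherwise, induction and Lemma~\ref{lem:subst}(iii) show that $s\up X$ has type
\[
\Sq_X(C[\gamma];s^-,s^+)=(C\up^y\gamma^{-1}X)[\langle\gamma\up X,\ y^-\mapsto s^-,\ y^+\mapsto s^+\rangle],
\]
which is the type required of the image of $\vec y$.

\paragraph{Term Constructors}
Let $s=\coh_{\Delta,A}[\gamma]$ with $A=(u\to v)$, and put $t=\coh_{\Delta,A}[\id]$ and $Y=\gamma^{-1}X$. By Lemma~\ref{lem:depth}, we have $\depth_X\gamma\le1$, the set $Y$ is admissible for $\Delta$, and $0\le\depth_Yt\le1$. Induction on the derivations of $u$ and $v$, and on the derivation of $\Delta\vdash$ which they contain, supplies the hypotheses of Proposition~\ref{prop:sweep}. Induction also gives (5) for $\gamma$. Applying $\gamma\up X$ to $\coh_{\Delta,A}\up Y$ and using Lemma~\ref{lem:subst}, we find that $s\up X$ has type
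\[\Sq_Y(A;t^-,t^+)[\gamma\up X]=\Sq_X(A[\gamma];s^-,s^+)=A[\gamma]\up^sX.\]

\vspace{5pt}\noindent
This completes the induction. The judgements (2) and (3) are instances of $(*)$. In (6), the set $Y$ is admissible by Lemma~\ref{lem:depth}(iii), so the hypotheses of Proposition~\ref{prop:sweep} now hold, and (6) follows.
\end{proof}

\end{document}
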